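\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[includeheadfoot, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[bookmarksnumbered]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\so}{\mathfrak{s}}
\DeclareMathOperator{\ra}{\mathfrak{r}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bis}{\mathbf{B}}
\newcommand{\KB}{\mathbf{KB}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tri}{\trianglelefteq}
\newcommand{\sq}{\sqsubseteq}
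\newcommand{\summ}{\subseteq_{\oplus}}

\title[Duality for \'etale inverse semigroupoids]{Stone duality for \'etale inverse semigroupoids -- with and without an order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we extend Cordeiro's Stone duality for ample inverse semigroupoids to all \'etale inverse semigroupoids with sober vertex space. We also replace covering homomorphisms by morphisms which account for every union-preserving homomorphism between semigroups of bisections.

We then determine exactly when the auxiliary order in this duality is needed. For ample semigroupoids it never is: they are equivalent to a class of plain inverse semigroups, given by two first-order axioms. In general, an inverse semigroup which carries an admissible order carries a least one, which we describe in terms of its product. It follows that the abstract semigroup of open bisections remembers precisely a canonical ``core'' of the semigroupoid. The core is the whole semigroupoid whenever the vertex space is Hausdorff, and we characterize the vertex spaces for which this happens.
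\end{abstract}

\maketitle

\section{Introduction}

Non-commutative Stone duality says that an \'etale groupoid is encoded in the way its open bisections multiply. Ample groupoids correspond to Boolean inverse semigroups, and sober \'etale groupoids correspond to spatial pseudogroups (Resende \cite{Resende}, Lawson \cite{Lawson}, Lawson--Lenz \cite{LL}). The theory was extended to \'etale categories by Kudryavtseva--Lawson \cite{KL} and Cockett--Garner \cite{CG}, and a representation theorem for ample semicategories was recently obtained by Bice--Jones--Kudryavtseva \cite{BJK}. In all of these settings every arrow has an identity at its source, so that a bisection is restricted to an open set by multiplying it by a set of identities.

Inverse semigroupoids, which include both groupoids and inverse semigroups, need not have identities. For this reason inclusion of bisections differs from the canonical order of the inverse semigroup which they form. Cordeiro \cite[Section 5]{Cordeiro} therefore kept inclusion as additional structure, and axiomatized it under the name of a \emph{$\Sigma$-order}. His theorem states that ample inverse semigroupoids, with proper continuous covering homomorphisms, are dual to $\Sigma$-ordered inverse semigroups, with homomorphisms subject to six further conditions. To our knowledge this is the strongest duality available for inverse semigroupoids. It requires the vertex space to be locally compact, Hausdorff and zero-dimensional; it admits few morphisms (only isomorphisms, if the semigroupoids are semigroups); and it involves a second order, which has no counterpart for groupoids.

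The goal of this article is to remove these three restrictions as far as they can be removed. In the second and third sections we deal with the first two. We construct an adjunction between all \'etale inverse semigroupoids and inverse semigroups with a \emph{complete $\Sigma$-order}, and show that it restricts to an equivalence between the sober and the spatial objects (Theorem \ref{thm:ordered}). The only condition on homomorphisms is that they preserve joins.

The fourth section contains our main result. One would like the semigroup $\Bis(\cS)$ of open bisections, with no further structure, to determine every sober $\cS$. This is false, and we find the exact obstruction. We prove that an inverse semigroup which has a complete $\Sigma$-order has a least one, defined from the product alone (Theorem \ref{thm:least}). On $\Bis(\cS)$ this order is inclusion precisely when the vertex space is \emph{stiff}, meaning that no continuous self-map other than the identity sends every open set into itself. All Hausdorff spaces are stiff. We obtain a duality without any auxiliary order for stiff semigroupoids, and we show that every \'etale inverse semigroupoid has the same bisection semigroup as exactly one stiff one (Theorem \ref{thm:orderfree}). Hence the stiff class cannot be enlarged.

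In the fifth section we return to compact bisections. We show that an inverse semigroup has at most one $\Sigma$-order, and that ample inverse semigroupoids are equivalent to what we call \emph{Stone inverse semigroups}, with all additive homomorphisms (Theorem \ref{thm:ample}).

Several tools come from earlier work. Compatible orders, interpolators and semigroupoids of germs are from \cite{Cordeiro}, and the use of completely prime filters follows \cite{LL}. Our morphisms adapt those known for groupoids as algebraic morphisms, cofunctors, actors or couple morphisms \cite{BEM,CG,Taylor,FKU}, and we claim no novelty for the groupoid case of Theorem \ref{thm:ordered}. Exact joins go back to Bruns and Lakser \cite{BL}, and our cores are an analogue of Stong's cores of finite spaces \cite{Stong}. The fifth section is in the spirit of the sheaf representations over Boolean spaces of Keimel \cite{Keimel} and Comer \cite{Comer}.

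\subsection*{Notation and running conventions}

We use the elementary theory of inverse semigroups freely; see \cite{LawsonBook}. The letter $S$ denotes an inverse semigroup with zero, and $E=E(S)$ its semilattice of idempotents. The canonical order is $a\leq b\iff a=ba^*a$, and $\bigvee$ denotes joins for this order. Families may be empty. A space is \emph{sober} if every completely prime filter of open sets consists of the open neighbourhoods of a unique point.

\subsection{\'Etale inverse semigroupoids}

A \emph{semigroupoid} will be a set $\cS$ with surjective source and range maps $\so,\ra\colon\cS\to\cS^{(0)}$ and an associative product $ab$, defined exactly when $\so(a)=\ra(b)$, with $\so(ab)=\so(b)$ and $\ra(ab)=\ra(a)$. It is \emph{inverse} if each $a$ has a unique inverse, that is, a unique $a^*$ with $aa^*a=a$ and $a^*aa^*=a^*$. An inverse semigroupoid is \emph{\'etale} if $\cS$ and $\cS^{(0)}$ are topological spaces, all structure maps are continuous, and $\so$ is a local homeomorphism. We call it \emph{sober} if the \emph{vertex space} $\cS^{(0)}$ is sober. A \emph{bisection} is a subset on which $\so$ and $\ra$ are injective.

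We need two facts from \cite[Sections 3 and 4.2]{Cordeiro}. First, a semigroupoid in which every arrow has an inverse is inverse if and only if its composable idempotents commute. Second, the open bisections of an \'etale inverse semigroupoid $\cS$ form a basis of its topology, and an inverse semigroup $\Bis(\cS)$ under the product of sets, whose idempotents are the open bisections consisting of idempotents.

For $A\in\Bis(\cS)$ and $U\subseteq\cS^{(0)}$ open, put $A|_U=A\cap\so^{-1}(U)$. These are all the open subsets of $A$. For $x\in\so(A)$, let $A_x$ be the arrow of $A$ with source $x$. Then $x\in\so(AB)$ if and only if $x\in\so(B)$ and $\ra(B_x)\in\so(A)$. The sets $\so(P)$, with $P$ idempotent, form a basis of $\cS^{(0)}$ and satisfy $\so(PQ)=\so(P)\cap\so(Q)$. If $T\leq A$, then $A|_UT^*T=T|_U$, so
\begin{equation}\label{eq:restrict}
T\leq A|_U\iff\so(T)\subseteq U.
\end{equation}
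Applying this with $U=\bigcup_i\so(P_i)$, we see that in $E(\Bis(\cS))$
\begin{equation}\label{eq:sourcejoin}
P=\bigvee_iP_i\quad\Longrightarrow\quad\so(P)=\bigcup_i\so(P_i).
\end{equation}

\subsection{Filters}

A \emph{filter} is a nonempty subset of $E$ which is closed under products and upwards closed for $\leq$. It is \emph{proper} if it omits $0$. For $a\in S$, the map $e\mapsto a^*ea$ is an isomorphism from $aa^*E$ onto $a^*aE$. Consequently
\[x\mapsto a\cdot x=\{e\in E:a^*ea\in x\}\]
is an inclusion-preserving bijection from the proper filters containing $a^*a$ to those containing $aa^*$, with inverse $x\mapsto a^*\cdot x$. We have $(ab)^*(ab)\in x$ if and only if $b^*b\in x$ and $a^*a\in b\cdot x$, and then $(ab)\cdot x=a\cdot(b\cdot x)$. If $c\leq a$ and $c^*c\in x$, then $c\cdot x=a\cdot x$.

\section{\texorpdfstring{$\Sigma$}{Sigma}-pseudogroups}

\subsection{Compatible orders and germs}

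\begin{definition}[{\cite[Section 4.3]{Cordeiro}}]
A partial order $\subseteq$ on $S$ is \emph{compatible} if $a\subseteq b$ implies $a\leq b$, $ac\subseteq bc$ and $ca\subseteq cb$ for all $c\in S$. Joins for $\subseteq$ are denoted by $\bigcup$.
\end{definition}

\begin{lemma}\label{lem:compatible}
Let $\subseteq$ be a compatible order on $S$.
\begin{enumerate}[label=(\alph*)]
\item $a\subseteq b$ if and only if $a^*\subseteq b^*$, if and only if $a\leq b$ and $a^*a\subseteq b^*b$.
\item If $b,c\subseteq a$, then $bc^*c=cc^*b\subseteq b,c$.
\item If $b\leq c\leq a$ and $b\subseteq a$, then $b\subseteq c$.
\item If $a=\bigcup_ia_i$ and $ca=\bigcup_ica_i$ for all $c\in S$, then $a^*a=\bigcup_ia_i^*a_i$ and $a=\bigvee_ia_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $a\leq b$, then $a^*=b^*ab^*$, $a^*a=b^*a$ and $a=ba^*a$. Now use compatibility.

(b) As $b,c\leq a$, we have $bc^*c=cc^*b=cb^*b$. Moreover $bc^*c\subseteq ac^*c=c$ and $cb^*b\subseteq ab^*b=b$.

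(c) We have $b=bc^*c\subseteq ac^*c=c$.

(d) Take $c=a^*$ for the first claim. If $a_i\leq d$ for all $i$, then $da^*a=\bigcup_ida^*a_i=\bigcup_ia_i=a$.
\end{proof}

We will use the construction of germs from \cite{Cordeiro} for two different spaces of filters, so we give it in a form which covers both. Let $\subseteq$ be a compatible order, and let $X$ be a set of proper filters such that $a\cdot x\in X$ whenever $a^*a\in x\in X$. Put $X[a]=\{x\in X:a^*a\in x\}$. Since $X[ef]=X[e]\cap X[f]$ for $e,f\in E$, these sets form a basis of a topology on $X$. Assume that
\begin{equation}\label{eq:enough}
\text{for all }t\leq e\text{ in }E\text{ there is }z\subseteq e\text{ with }X[z]=X[t].
\end{equation}
Identify two pairs $(a,x)$ and $(b,x)$, where $x\in X[a]\cap X[b]$, if $x\in X[c]$ for some $c\subseteq a,b$. This is an equivalence relation by Lemma \ref{lem:compatible}(b). Let $\cG$ be the set of classes $[a,x]$, and define
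\[\so[a,x]=x,\qquad\ra[a,x]=a\cdot x,\qquad[a,b\cdot x][b,x]=[ab,x],\qquad\kappa(a)=\{[a,x]:x\in X[a]\}.\]

\begin{proposition}\label{prop:germs}
The sets $\kappa(a)$ form a basis of a topology which makes $\cG$ an \'etale inverse semigroupoid over $X$. The map $\kappa\colon S\to\Bis(\cG)$ is a homomorphism, and $a\subseteq b$ implies $\kappa(a)\subseteq\kappa(b)$.
\end{proposition}
\begin{proof}
The product is well defined because $c\subseteq a,a'$ and $d\subseteq b,b'$ imply $cd\subseteq ab,a'b'$. It is associative, and $[a^*,a\cdot x]$ is an inverse of $[a,x]$. The arrows from $x$ to $x$ form a homomorphic image of the inverse semigroup $\{a:a^*a\in x,\ a\cdot x=x\}$, so their idempotents commute. Hence $\cG$ is inverse. The definitions give $\kappa(a)\kappa(b)=\kappa(ab)$, $\kappa(a)^*=\kappa(a^*)$ and $\kappa(a)\cap\kappa(b)=\bigcup_{c\subseteq a,b}\kappa(c)$. So we have a basis, $\kappa$ is monotone, and inversion is continuous.

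By \eqref{eq:enough}, each set $X[a]\cap X[e]$ equals $X[az]$ for some $z\subseteq a^*a$, and $az\subseteq a$. Thus the sets $X[c]$ with $c\subseteq a$ form a basis of $X[a]$, and $\so\colon\kappa(a)\to X[a]$ is a homeomorphism. The map $x\mapsto a\cdot x$ pulls $X[e]$ back to $X[a^*ea]$, so it is a homeomorphism $X[a]\to X[a^*]$. Hence $\ra$ is continuous and $\kappa(a)$ is a bisection. On composable pairs in $\kappa(a)\times\kappa(b)$ the product is $(g,h)\mapsto(\so|_{\kappa(ab)})^{-1}(\so(h))$, which is continuous.
\end{proof}

\subsection{Complete \texorpdfstring{$\Sigma$}{Sigma}-orders}

Given a compatible order, call a family $(a_i)$ \emph{coherent} if
\[a_ia_j^*a_j\subseteq a_i,a_j\qquad\text{and}\qquad a_ja_j^*a_i\subseteq a_i,a_j\qquad\text{for all }i,j.\]
By Lemma \ref{lem:compatible}(b), every family with a $\subseteq$-upper bound is coherent.

\begin{definition}
A \emph{complete $\Sigma$-order} on $S$ is a compatible order $\subseteq$ such that:
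\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Every coherent family has a $\subseteq$-join.
\item\label{P2} If $\bigcup_ia_i$ exists and $c\in S$, then $c\bigcup_ia_i=\bigcup_ica_i$.
\item\label{P3} For $t\leq e$ in $E$ there is a $\subseteq$-least $z$ with $t\leq z\subseteq e$, called the \emph{interpolator} $e|t$. Moreover, $p(e|t)=(pe)|(pt)$ for all $p\in E$.
\end{enumerate}
We then call $(S,\subseteq)$ a \emph{$\Sigma$-pseudogroup}. A \emph{morphism} of $\Sigma$-pseudogroups is a semigroup homomorphism which preserves all $\subseteq$-joins (and hence $0$ and $\subseteq$).
\end{definition}

Taking inverses in \ref{P2} gives distributivity on the right as well. Morphisms are not required to preserve interpolators.

\begin{example}
For the canonical order, coherence is the usual notion of compatibility, and $e|t=t$. So $(S,\leq)$ is a $\Sigma$-pseudogroup if and only if $S$ is a pseudogroup in the sense of \cite{LL}.
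\end{example}

\begin{example}\label{ex:bisections}
If $\cS$ is an \'etale inverse semigroupoid, then inclusion is a complete $\Sigma$-order on $\Bis(\cS)$. Indeed, if $A$ and $B$ belong to a coherent family and $x\in\so(A)\cap\so(B)$, then $(AB^*B)_x\in A\cap B$, so $A_x=B_x$. The same argument with $BB^*A$ applies to ranges. Hence the union of the family is an open bisection, which gives \ref{P1} and \ref{P2}. By \eqref{eq:restrict} the interpolator $P|T$ is $P|_{\so(T)}$, and \ref{P3} follows.
\end{example}

In a $\Sigma$-pseudogroup we define, for $p,q\in E$,
\[p\preceq q\iff p|(pq)=p.\]
In $\Bis(\cS)$, the relation $P\preceq Q$ means that $\so(P)\subseteq\so(Q)$.

\begin{lemma}\label{lem:support}
The following hold for idempotents of a $\Sigma$-pseudogroup.
\begin{enumerate}[label=(\alph*)]
\item The relation $\preceq$ is transitive and contains $\leq$. If $p\preceq q$ and $p\preceq r$, then $p\preceq qr$.
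\item If $t\leq e$, then $e|t\preceq t$.
\item If $e\subseteq f$, $p\leq f$ and $p\preceq e$, then $p\leq e$.
\item If $p\preceq q$ and $pq=\bigvee_ipq_i$ in $E$, then $p=\bigcup_ip_i$ for some $p_i\preceq q_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $p\preceq q$ if and only if $p$ is the only $z$ with $pq\leq z\subseteq p$.

(a) This description shows that $\preceq$ contains $\leq$, and that $p\preceq q\leq q'$ implies $p\preceq q'$. By \ref{P3}, $p'\leq p\preceq q$ implies $p'\preceq q$. Now suppose that $p\preceq q$ and $pq\preceq r$. Then
\[pq=(pq)|(pqr)=q\bigl(p|(pqr)\bigr)\leq p|(pqr)\subseteq p,\]
so $p|(pqr)=p$. Thus $p\preceq qr$, and also $p\preceq r$. The hypothesis $pq\preceq r$ holds if $p\preceq r$ or if $q\preceq r$, which proves both remaining claims.

(b) If $z=e|t$, then $t\leq z|t\subseteq z\subseteq e$, so $z|t=z$ by minimality.

(c) We have $pe\subseteq pf=p$, so $pe=p$.

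(d) Put $p_i=p|(pq_i)$. Then $p_i\preceq q_i$ by (a) and (b). The join $u=\bigcup_ip_i$ exists and satisfies $pq\leq u\subseteq p$, so $u=p$.
\end{proof}

\subsection{Vertices}

\begin{definition}
Let $(S,\subseteq)$ be a $\Sigma$-pseudogroup. A filter $G$ is \emph{completely prime} if $\bigcup_ie_i\in G$ implies $e_i\in G$ for some $i$. It is a \emph{vertex} if, in addition, $e|t\in G$ implies $t\in G$. The set of vertices is denoted by $V(S,\subseteq)$. We call $(S,\subseteq)$ \emph{spatial} if, whenever $e\subseteq f$ are distinct idempotents, some vertex contains $f$ but not $e$.
\end{definition}

\begin{lemma}\label{lem:vertices}
Let $G$ be a completely prime filter, and put $\overline G=\{q\in E:p\preceq q\text{ for some }p\in G\}$.
\begin{enumerate}[label=(\alph*)]
\item $\overline G$ is the smallest vertex containing $G$.
\item If $e\subseteq f$, $f\in G$ and $e\in\overline G$, then $e\in G$.
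\item Let $a^*a\in G$. Then $a\cdot G$ is completely prime, it is a vertex if $G$ is, and $\overline{a\cdot G}=a\cdot\overline G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma \ref{lem:support}(a),(b), $\overline G$ is a filter which contains $G$, and which contains $t$ whenever it contains $e|t$. Suppose that $p\in G$ and $p\preceq q=\bigcup_iq_i$. Then $pq=\bigvee_ipq_i$ by \ref{P2} and Lemma \ref{lem:compatible}(d), so $p=\bigcup_ip_i$ with $p_i\preceq q_i$. Some $p_i$ lies in $G$, and then $q_i\in\overline G$. Thus $\overline G$ is a vertex. If a vertex contains $p$ and $p=p|(pq)$, then it contains $q$; this gives minimality.

(b) Choose $p\in G$ with $p\preceq e$. Then $pf\in G$, and $pf\leq e$ by Lemma \ref{lem:support}(c).

(c) The map $e\mapsto a^*ea$ preserves $\subseteq$-joins. It also preserves interpolators, since it is multiplication by $aa^*$, which preserves them by \ref{P3}, followed by a bijection $aa^*E\to a^*aE$ which is an isomorphism for both orders. This proves the first two claims. Applying them to $a$ and $a^*$, the third follows from (a).
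\end{proof}

Take $X=V(S,\subseteq)$. Then
\begin{equation}\label{eq:X}
X[ef]=X[e]\cap X[f],\qquad X\Bigl[\bigcup_ie_i\Bigr]=\bigcup_iX[e_i],\qquad X[e|t]=X[t].
\end{equation}
In particular \eqref{eq:enough} holds, and Proposition \ref{prop:germs} yields an \'etale inverse semigroupoid, which we denote by $\PP(S,\subseteq)$ or $\PP(S)$. It is sober. Indeed, if $\mathcal N$ is a completely prime filter of open sets of $X$, then $\{e\in E:X[e]\in\mathcal N\}$ is a vertex by \eqref{eq:X}, and it is the only vertex whose open neighbourhoods are the members of $\mathcal N$.

\section{Duality with an order}

\subsection{Reconstruction}

\begin{proposition}\label{prop:sober}
Let $\cS$ be an \'etale inverse semigroupoid. For $x\in\cS^{(0)}$, put
\[F_x=\{P\in E(\Bis(\cS)):x\in\so(P)\}.\]
Then each $F_x$ is a vertex, and $(\Bis(\cS),\subseteq)$ is spatial. If $\cS$ is sober, then there is an isomorphism of topological semigroupoids $\zeta\colon\cS\to\PP(\Bis(\cS))$, with vertex map $x\mapsto F_x$, such that $\zeta(A)=\kappa(A)$ for all $A\in\Bis(\cS)$.
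\end{proposition}
\begin{proof}
Example \ref{ex:bisections} shows that $F_x$ is a vertex. If $P\subsetneq Q$, then any $x\in\so(Q)\setminus\so(P)$ gives a vertex which contains $Q$ but not $P$.

Let $\cS$ be sober and let $F$ be a vertex. The open sets $U$ such that $\so(P)\subseteq U$ for some $P\in F$ form a filter. It is completely prime, because $\so(P)\subseteq\bigcup_iU_i$ implies $P=\bigcup_iP|_{U_i}$. If $x$ is the corresponding point, then $F_x=\overline F=F$. So $x\mapsto F_x$ is surjective. It is injective as $\cS^{(0)}$ is $T_0$, and it matches the basic sets $\so(P)$ and $X[P]$. Hence it is a homeomorphism.

Finally, $[A,F_x]=[B,F_x]$ if and only if $A_x=B_x$. Thus $\zeta(A_x)=[A,F_x]$ defines a bijection with $\zeta(A)=\kappa(A)$, which is therefore a homeomorphism. It preserves sources, ranges and products, since $A\cdot F_x=F_{\ra(A_x)}$ and $(AB)_x=A_{\ra(B_x)}B_x$.
\end{proof}

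\begin{corollary}\label{cor:iso}
If $\cS$ and $\cT$ are sober, then every isomorphism of $\Sigma$-pseudogroups $\theta\colon\Bis(\cS)\to\Bis(\cT)$ has the form $A\mapsto\phi(A)$ for a unique isomorphism of topological semigroupoids $\phi\colon\cS\to\cT$.
\end{corollary}
\begin{proof}
Transport the isomorphism $[A,F]\mapsto[\theta(A),\theta(F)]$ along the maps $\zeta$. Uniqueness holds because an arrow of $\cT$ is determined by the open bisections which contain it.
\end{proof}

\begin{proposition}\label{prop:spatial}
For every $\Sigma$-pseudogroup $S$, the map $\kappa\colon S\to\Bis(\PP(S))$ is a morphism. It is an isomorphism if and only if $S$ is spatial.
\end{proposition}
\begin{proof}
If $a=\bigcup_ia_i$, then $\bigcup_i\kappa(a_i)\subseteq\kappa(a)$, and both sides have the same source by Lemma \ref{lem:compatible}(d) and \eqref{eq:X}. So $\kappa$ is a morphism. If it is an isomorphism, then $S$ is spatial by Proposition \ref{prop:sober}.

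Let $S$ be spatial, and suppose that $\kappa(a)\subseteq\kappa(b)$. Then $c=\bigcup\{d:d\subseteq a,b\}$ satisfies $c\subseteq a,b$ and $X[c]=X[a]$. Spatiality gives $c^*c=a^*a$, so $a=c\subseteq b$. Thus $\kappa$ is an order embedding. Any open bisection $A$ of $\PP(S)$ is a union of sets $\kappa(a_i)$. These form a coherent family, as they lie in $A$. Hence $(a_i)$ is coherent, and $A=\kappa(\bigcup_ia_i)$.
\end{proof}

\subsection{The category of actors}

\begin{definition}
Let $\cS$ and $\cT$ be \'etale inverse semigroupoids. An \emph{actor} $\rho\colon\cS\rightsquigarrow\cT$ consists of an open set $Y\subseteq\cT^{(0)}$, a continuous \emph{anchor} $f\colon Y\to\cS^{(0)}$, an open subset $D$ of $\{(a,y)\in\cS\times Y:\so(a)=f(y)\}$ which projects onto $Y$, and a continuous map $\rho\colon D\to\cT$. Writing $a\cdot y=\ra(\rho(a,y))$, we require:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\so(\rho(a,y))=y$ for all $(a,y)\in D$.
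\item\label{A2} If $(a,y)\in D$, then $(a^*,a\cdot y)\in D$ and $\rho(a^*,a\cdot y)=\rho(a,y)^*$.
\item\label{A3} If $ab$ is defined, then $(ab,y)\in D$ if and only if $(b,y)\in D$ and $(a,b\cdot y)\in D$. In this case $\rho(ab,y)=\rho(a,b\cdot y)\rho(b,y)$.
\end{enumerate}
\end{definition}

By \ref{A2} we have $f(a\cdot y)=\ra(a)$. The projection $D\to Y$ is a local homeomorphism, because $\so$ is one. If $\rho'\colon\cT\rightsquigarrow\mathcal R$ is a second actor, with anchor $f'$, define
\[(\rho'\rho)(a,z)=\rho'\bigl(\rho(a,f'(z)),z\bigr)\]
whenever the right-hand side makes sense. Its anchor is $f\circ f'$, restricted to the open set of those $z$ which occur. Axioms \ref{A1}--\ref{A3} follow from the same axioms for $\rho$ and $\rho'$, together with the identity $f'(a\cdot z)=a\cdot f'(z)$. This composition is associative. An isomorphism $\phi$ of \'etale inverse semigroupoids gives the actor $(a,\so(\phi(a)))\mapsto\phi(a)$, and identity maps give identity actors. So we have a category.

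For $A\in\Bis(\cS)$, put $\rho_*(A)=\{\rho(a,y):a\in A,\ (a,y)\in D\}$.

\begin{lemma}\label{lem:actor}
The map $\rho_*\colon\Bis(\cS)\to\Bis(\cT)$ is a morphism of $\Sigma$-pseudogroups, and $(\rho'\rho)_*=\rho'_*\rho_*$. If $\cS^{(0)}$ is $T_0$, then $\rho$ is determined by the values of $\rho_*$ on any basis of open bisections.
\end{lemma}
\begin{proof}
The set $D\cap(A\times Y)$ projects homeomorphically onto an open set $W\subseteq Y$. By \ref{A1}, $\rho_*(A)$ is the image of a continuous section of $\so$ over $W$. So it is open, and $\so$ is injective on it. Suppose that $a\cdot y=a'\cdot y'$, with $a,a'\in A$. Applying $f$ gives $\ra(a)=\ra(a')$, so $a=a'$, and then $\rho(a,y)^*=\rho(a',y')^*$ by \ref{A2}. Thus $\rho_*(A)\in\Bis(\cT)$. The map $\rho_*$ preserves products by \ref{A3}. That it preserves unions, and that $(\rho'\rho)_*=\rho'_*\rho_*$, is read off from the definitions.

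For the last claim let $A$ range over the given basis. For $U\subseteq\cS^{(0)}$ open, $f^{-1}(U)$ is the union of the sets $\so(\rho_*(A))$ with $\so(A)\subseteq U$, since $D$ projects onto $Y$. This determines $Y$ and $f$. If $a\in A$ and $\so(a)=f(y)$, then $(a,y)\in D$ if and only if $y\in\so(\rho_*(A))$, and in that case $\rho(a,y)=\rho_*(A)_y$.
\end{proof}

\begin{example}\label{ex:covering}
A continuous homomorphism $\phi\colon\cT\to\cS$ is a \emph{covering} if it maps each fibre $\so^{-1}(y)$ bijectively onto $\so^{-1}(\phi^{(0)}(y))$. Then $t\mapsto(\phi(t),\so(t))$ is a continuous bijection onto $\{(a,y):\so(a)=\phi^{(0)}(y)\}$. Both spaces are \'etale over $\cT^{(0)}$, so it is a homeomorphism. Its inverse is an actor $\rho\colon\cS\rightsquigarrow\cT$ with $\rho_*(A)=\phi^{-1}(A)$. Hence the morphisms of \cite{Cordeiro} are actors, in the opposite direction.

There are many other actors. Every homomorphism between inverse semigroups, regarded as semigroupoids with one vertex, is an actor, whereas only the bijective ones are coverings.
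\end{example}

\subsection{The natural equivalence}

\begin{proposition}\label{prop:universal}
Let $S$ be a $\Sigma$-pseudogroup and $\cT$ an \'etale inverse semigroupoid. For every morphism $\theta\colon S\to\Bis(\cT)$ there is a unique actor $\rho\colon\PP(S)\rightsquigarrow\cT$ with $\rho_*\circ\kappa=\theta$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:actor}. Write $W_a=\so(\theta(a))=\so(\theta(a^*a))$ and $Y=\bigcup_{a\in S}W_a$. For $y\in Y$, the set $G_y=\{e\in E:y\in W_e\}$ is a completely prime filter. Define $f(y)=\overline{G_y}$. Since $f^{-1}(X[q])=\bigcup_{p\preceq q}W_p$ for $q\in E$, the map $f\colon Y\to V(S,\subseteq)$ is continuous. Put
\[D=\bigl\{([a,f(y)],y):a\in S,\ y\in W_a\bigr\},\qquad\rho([a,f(y)],y)=\theta(a)_y.\]

Suppose that $y\in W_a$ and $[a,f(y)]=[b,f(y)]$. Choose $c\subseteq a,b$ with $c^*c\in\overline{G_y}$. As $c^*c\subseteq a^*a\in G_y$, Lemma \ref{lem:vertices}(b) gives $y\in W_c$. Since $\theta(c)\subseteq\theta(a),\theta(b)$, we get $y\in W_b$ and $\theta(a)_y=\theta(b)_y$. So $\rho$ is well defined, and a pair $([b,f(y)],y)$ lies in $D$ if and only if $y\in W_b$, whichever representative $b$ is used. It follows that $D$ is open in the fibred product and that $\rho$ is continuous. Clearly $D$ projects onto $Y$, \ref{A1} holds, and $\rho_*(\kappa(a))=\theta(a)$.

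Let $y\in W_a$ and $z=\ra(\theta(a)_y)$. For $e\in E$ we have $z\in W_e$ if and only if $y\in W_{ea}=W_{a^*ea}$. Thus $G_z=a\cdot G_y$, and $f(z)=a\cdot f(y)$ by Lemma \ref{lem:vertices}(c). Hence $[a,f(y)]^*=[a^*,f(z)]$, and \ref{A2} follows from $\theta(a^*)=\theta(a)^*$. In the same way, \ref{A3} is the equality $\theta(ab)=\theta(a)\theta(b)$, evaluated at $y$.
\end{proof}

\begin{theorem}[Stone duality for \'etale inverse semigroupoids]\label{thm:ordered}
The functor $\cS\mapsto(\Bis(\cS),\subseteq)$, $\rho\mapsto\rho_*$, from \'etale inverse semigroupoids and actors to $\Sigma$-pseudogroups, has left adjoint $\PP$, with unit $\kappa$. It restricts to an equivalence between sober \'etale inverse semigroupoids and spatial $\Sigma$-pseudogroups.
\end{theorem}
\begin{proof}
The first claim is Proposition \ref{prop:universal}. By Proposition \ref{prop:sober}, the functor takes spatial values, and every sober $\cS$ is isomorphic to $\PP(S)$ for a spatial $S$. For such $S$ the map $\kappa$ is invertible, by Proposition \ref{prop:spatial}, so Proposition \ref{prop:universal} says that $\rho\mapsto\rho_*$ is bijective. Finally, each spatial $S$ is isomorphic to $\Bis(\PP(S))$, and $\PP(S)$ is sober.
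\end{proof}

\section{Duality without an order}

The order in Theorem \ref{thm:ordered} cannot simply be dropped.

\begin{example}\label{ex:sierpinski}
Let $\cS$ be the Sierpi\'nski space, regarded as a groupoid consisting of units. Let $\cT$ be the two-element semilattice, regarded as a semigroupoid with one vertex. Both are sober, and they are not isomorphic, but $\Bis(\cS)$ and $\Bis(\cT)$ are both the three-element chain.
\end{example}

We will see that collapsing vertices, as in this example, is the only thing which the abstract semigroup fails to detect. The first task is to express ``$\so(P)\subseteq\so(Q)$'', as nearly as possible, through the product alone.

\subsection{Support relations}

Here $S$ is any inverse semigroup with zero. Say that $e\in E$ is the \emph{exact join} of a family $(e_i)$ if $e_i\leq e$ for all $i$, and $p=\bigvee_ipe_i$ in $E$ for every $p\leq e$. This can be tested inside any principal ideal containing $e$: if $u$ is an upper bound of the $pe_i$, then so is $up$. Exact joins are preserved by multiplication by idempotents. Using the isomorphism $aa^*E\to a^*aE$, it follows that they are preserved by each map $e\mapsto a^*ea$. If $e$ is the exact join of $(e_i)$ and each $e_i$ is the exact join of $(e_{ij})_j$, then $e$ is the exact join of $(e_{ij})_{i,j}$. In a $\Sigma$-pseudogroup, $\subseteq$-joins in $E$ are exact, by \ref{P2} and Lemma \ref{lem:compatible}(d).

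\begin{definition}
A \emph{support relation} is a reflexive relation $R$ on $E$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $e'\leq e$, $e\mathrel Rf$ and $f\leq f'$, then $e'\mathrel Rf'$.
\item\label{R2} If $e\mathrel Rf$ and $e\mathrel Rg$, then $e\mathrel Rfg$.
\item\label{R3} If $e\mathrel Rf$ and $f$ is the exact join of $(f_i)$, then $e$ is the exact join of a family $(e_k)$ such that, for each $k$, $e_k\mathrel Rf_i$ for some $i$.
\end{enumerate}
\end{definition}

For instance, $\leq$ is a support relation. By Lemma \ref{lem:support}(a),(d), so is the relation $\preceq$ associated to any complete $\Sigma$-order.

\begin{lemma}\label{lem:largest}
There is a largest support relation $\tri$ on $E$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It is transitive.
\item If $e$ is the exact join of $(e_i)$ and $e_i\tri f$ for all $i$, then $e\tri f$.
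\item If $e\tri f$ and $a\in S$, then $aea^*\tri afa^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The composite of two support relations $R$ and $R'$ contains both, and is again a support relation. Indeed, \ref{R1} is clear. If $e\mathrel Rf_k\mathrel{R'}g_k$ for $k=1,2$, then $e\mathrel Rf_1f_2\mathrel{R'}g_1g_2$, which gives \ref{R2}. For \ref{R3}, apply \ref{R3} first for $R'$ and then for $R$. So the support relations form a directed family, and their union $\tri$ is a support relation. It contains its composite with itself, which proves (a).

(b) Write $e\mathrel Rf$ if $e$ is an exact join of elements $e_i\tri f$. It suffices to show that $R$ is a support relation. It is reflexive. Property \ref{R1} follows by multiplying an exact join by $e'$. If $e$ is the exact join both of elements $e_i\tri f$ and of elements $e'_j\tri g$, then it is the exact join of the elements $e_ie'_j\tri fg$, which gives \ref{R2}. For \ref{R3}, apply \ref{R3} for $\tri$ to each $e_i$ and combine the resulting families.

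(c) Fix $a$, and write
\[e\mathrel{R_a}f\iff e\leq f\quad\text{or}\quad\bigl(e\leq aa^*\text{ and }a^*ea\tri a^*fa\bigr).\]
This relation is reflexive and satisfies \ref{R1}. If $e\leq aa^*$, then $e\mathrel{R_a}f$ is equivalent to $a^*ea\tri a^*fa$, and otherwise it is equivalent to $e\leq f$; hence \ref{R2} holds. For \ref{R3}, let $e\mathrel{R_a}f$, where $f$ is the exact join of $(f_i)$. If $e\leq f$, use the family $(ef_i)$. Otherwise $e\leq aa^*$ and $a^*ea\tri a^*fa$. As $a^*fa$ is the exact join of $(a^*f_ia)$, the element $a^*ea$ is the exact join of elements $g_k\tri a^*f_{i(k)}a$. Then $e$ is the exact join of $(ag_ka^*)$, and $ag_ka^*\mathrel{R_a}f_{i(k)}$ because $a^*(ag_ka^*)a=g_k$.

Therefore $R_a$ is contained in $\tri$. If $e\tri f$, then $ea^*a\tri fa^*a$ by \ref{R1} and \ref{R2}. This says that $aea^*\mathrel{R_a}afa^*$, and (c) follows.
\end{proof}

\begin{definition}
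The \emph{intrinsic order} of $S$ is defined as follows: $a\sq b$ if and only if $a\leq b$ and, for all $g\in E$,
\[g\leq b^*b\ \text{ and }\ g\tri a^*a\quad\Longrightarrow\quad g\leq a^*a.\]
\end{definition}

Only the product of $S$ enters this definition, so semigroup isomorphisms preserve $\sq$.

\begin{lemma}
The relation $\sq$ is a compatible order.
\end{lemma}
\begin{proof}
It is reflexive and antisymmetric. Suppose that $a\sq b\sq c$, $g\leq c^*c$ and $g\tri a^*a$. Then $g\tri b^*b$, so $g\leq b^*b$, and so $g\leq a^*a$. Thus $\sq$ is transitive.

Now let $a\sq b$ and $c\in S$. Suppose that $g\leq c^*b^*bc$ and $g\tri c^*a^*ac$. Then $cgc^*\leq b^*b$, and $cgc^*\tri a^*a$ by Lemma \ref{lem:largest}(c). Hence $cgc^*\leq a^*a$ and $g=c^*(cgc^*)c\leq c^*a^*ac$. This proves $ac\sq bc$. Suppose instead that $g\leq b^*c^*cb$ and $g\tri a^*c^*ca$. Then $g\leq b^*b$ and $g\tri a^*a$, so $g\leq(a^*a)(b^*c^*cb)=a^*c^*ca$. This proves $ca\sq cb$.
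\end{proof}

\subsection{The least complete \texorpdfstring{$\Sigma$}{Sigma}-order}

Call a filter $x$ \emph{$\tri$-closed} if $p\in x$ and $p\tri q$ imply $q\in x$.

\begin{theorem}\label{thm:least}
Let $\subseteq$ be any complete $\Sigma$-order on $S$.
\begin{enumerate}[label=(\alph*)]
\item The intrinsic order is a complete $\Sigma$-order, and $a\sq b$ implies $a\subseteq b$. Thus $\sq$ is the least complete $\Sigma$-order on $S$. Every $\sq$-join is a $\subseteq$-join.
\item The vertices of $(S,\sq)$ are exactly the $\tri$-closed vertices of $(S,\subseteq)$.
\item If $(S,\subseteq)$ is spatial, then so is $(S,\sq)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The symbols $\bigcup$, $|$ and $\preceq$ refer to $\subseteq$. Recall that $\preceq$ is contained in $\tri$. For $t\leq e$ in $E$, put
\[e\|t=\bigcup\{z:z\subseteq e,\ z\tri t\}.\]
By Lemma \ref{lem:largest}(b), $e\|t\tri t$. If $g\leq e$ and $g\tri t$, then $e|g\tri g\tri t$ by Lemma \ref{lem:support}(b), so $g\leq e|g\subseteq e\|t$. Hence
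\begin{equation}\label{eq:max}
e\|t\text{ is the $\leq$-greatest }g\leq e\text{ with }g\tri t.
\end{equation}

(a) By \eqref{eq:max}, $t\sq e$ if and only if $t=e\|t$, and this implies $t\subseteq e$. By Lemma \ref{lem:compatible}(a), $\sq$ is contained in $\subseteq$ on all of $S$.

We verify \ref{P3} for $\sq$. By \eqref{eq:max} and transitivity of $\tri$, we have $t\leq e\|t\sq e$. If $t\leq z\sq e$, then $e\|t\tri z$, so $e\|t\leq z$, and $e\|t\sq z$ by Lemma \ref{lem:compatible}(c). So $e\|t$ is the interpolator for $\sq$. For $p\in E$, the element $p(e\|t)$ is the greatest $g\leq pe$ with $g\tri t$. For $g\leq p$ the conditions $g\tri t$ and $g\tri pt$ are equivalent, so $p(e\|t)=(pe)\|(pt)$.

For \ref{P1}, let $(a_i)$ be coherent for $\sq$. It is then coherent for $\subseteq$, so $a=\bigcup_ia_i$ exists. We claim that $a$ is also its $\sq$-join. Put $e_i=a_i^*a_i$ and $e=a^*a$, so that $e$ is the exact join of $(e_i)$. Coherence gives $a_ie_j\sq a_j$, and hence $e_ie_j\sq e_j$. Let $g\leq e$ and $g\tri e_i$. For every $j$ we have $ge_j\leq e_j$ and $ge_j\tri e_ie_j$, so $ge_j\leq e_i$. Thus $g=\bigvee_jge_j\leq e_i$, which proves $a_i\sq a$.

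Suppose now that $a_i\sq b$ for all $i$. Then $a\subseteq b$. Let $g\leq b^*b$ and $g\tri e$. By \ref{R3}, $g$ is the exact join of elements $g_k\tri e_{i(k)}$. As $g_k\leq b^*b$ and $a_{i(k)}\sq b$, we get $g_k\leq e_{i(k)}\leq e$. Hence $g\leq e$, so $a\sq b$, and the claim is proved.

A family which has a $\sq$-join is coherent for $\sq$, so that join is its $\subseteq$-join. Finally, if $a$ is the $\sq$-join of $(a_i)$, then $(ca_i)$ is $\sq$-bounded by $ca$, so its $\sq$-join is $\bigcup_ica_i=ca$. This is \ref{P2}.

(b) A $\tri$-closed vertex of $(S,\subseteq)$ is a vertex of $(S,\sq)$, because $\sq$-joins are $\subseteq$-joins and $e\|t\tri t$. Conversely, let $x$ be a vertex of $(S,\sq)$. If $p\in x$ and $p\tri q$, then $p=p\|(pq)$ by \eqref{eq:max}, so $q\in x$. Thus $x$ is $\tri$-closed, and in particular $e|t\in x$ implies $t\in x$. Suppose that $e=\bigcup_ie_i\in x$. The $\sq$-join of the elements $e\|e_i$ lies below $e$ and above each $e_i$, so it is $e$. Hence some $e\|e_i$ lies in $x$, and so does $e_i$.

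(c) Let $e\sq f$ be distinct idempotents, and choose a vertex $G$ of $(S,\subseteq)$ containing $f$ but not $e$. By (a), $G$ is a completely prime filter of $(S,\sq)$. Lemma \ref{lem:vertices}(a),(b), applied to $(S,\sq)$, gives a vertex of $(S,\sq)$ which contains $f$ but not $e$.
\end{proof}

\subsection{Stiff spaces and cores}

\begin{definition}
An \emph{inflation} of a space $X$ is a continuous map $h\colon X\to X$ with $h(U)\subseteq U$ for every open set $U$. Let $X^\circ$ be the subspace of points which are fixed by every inflation. We call $X$ \emph{stiff} if it is sober and $X^\circ=X$. An \'etale inverse semigroupoid is \emph{stiff} if its vertex space is.
\end{definition}

\begin{example}
If $h$ is an inflation, then $x$ lies in the closure of $\{h(x)\}$. So every sober $T_1$ space, and in particular every Hausdorff space, is stiff. A stiff space need not be $T_1$: take three points $u,v,w$, where $u$ and $v$ are open points and the only neighbourhood of $w$ is the whole space. For the Sierpi\'nski space, $X^\circ$ consists of the open point.
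\end{example}

\begin{proposition}\label{prop:stiff}
Let $\cS$ be a sober \'etale inverse semigroupoid with vertex space $X$. Then $x\mapsto F_x$ is a homeomorphism from $X^\circ$ onto $V(\Bis(\cS),\sq)$. The intrinsic order of $\Bis(\cS)$ is inclusion if and only if $X$ is stiff.
\end{proposition}
\begin{proof}
For $x\in X$, let $G_x=\{Q:P\tri Q\text{ for some }P\in F_x\}$. This is the smallest $\tri$-closed filter containing $F_x$. It is completely prime for inclusion, by \ref{R3} and \eqref{eq:sourcejoin}. As $Q|T\tri T$, it is a vertex of $(\Bis(\cS),\subseteq)$. By Proposition \ref{prop:sober}, $G_x=F_{c(x)}$ for a unique $c(x)\in X$. For every idempotent $Q$,
\begin{equation}\label{eq:c}
c^{-1}(\so(Q))=\bigcup_{P\tri Q}\so(P).
\end{equation}
This set is open and contains $\so(Q)$, so $c$ is an inflation.

Let $h$ be any inflation, and write $P\mathrel{R_h}Q$ if $h(\so(P))\subseteq\so(Q)$. This relation is reflexive and satisfies \ref{R1} and \ref{R2}. If $P\mathrel{R_h}Q$ and $Q$ is the exact join of $(Q_i)$, then by \eqref{eq:sourcejoin} $P$ is the union of the bisections $P|_{h^{-1}(\so(Q_i))}$, so \ref{R3} holds too. Thus $R_h$ is contained in $\tri$. If $Q\in F_{h(x)}$, then continuity of $h$ gives $P\in F_x$ with $P\mathrel{R_h}Q$. Therefore
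\[F_x\subseteq F_{h(x)}\subseteq F_{c(x)}.\]
It follows that $x\in X^\circ$ if and only if $c(x)=x$, that is, if and only if $F_x$ is $\tri$-closed. The first claim now follows from Theorem \ref{thm:least}(b) and Proposition \ref{prop:sober}.

If $\sq$ is inclusion, then the first claim gives $X^\circ=X$. Conversely, if $X^\circ=X$, then $c$ is the identity, and \eqref{eq:c} shows that $\tri$ coincides with $\preceq$. By Lemma \ref{lem:support}(c), $A\subseteq B$ then implies $A\sq B$. The reverse implication is in Theorem \ref{thm:least}(a).
\end{proof}

\begin{definition}
An inverse semigroup with zero $S$ is \emph{sectional} if $(S,\sq)$ is a spatial $\Sigma$-pseudogroup. A \emph{morphism} of sectional inverse semigroups is a homomorphism which preserves $\sq$-joins.
\end{definition}

Being sectional is a property of the product of $S$, and involves no additional structure. We can now prove our main result.

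\begin{theorem}[Stone duality without an order]\label{thm:orderfree}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item An inverse semigroup is isomorphic to $\Bis(\cS)$ for some \'etale inverse semigroupoid $\cS$ if and only if it is sectional.
\item The functor $\Bis$ is an equivalence from stiff \'etale inverse semigroupoids and actors to sectional inverse semigroups. If $\cS$ and $\cT$ are stiff, for instance if their vertex spaces are Hausdorff, then every semigroup isomorphism $\Bis(\cS)\to\Bis(\cT)$ is induced by a unique isomorphism of topological semigroupoids $\cS\to\cT$.
\item For every \'etale inverse semigroupoid $\cS$ there is a stiff one $\cS^\circ$, its \emph{core}, unique up to isomorphism, such that the semigroups $\Bis(\cS^\circ)$ and $\Bis(\cS)$ are isomorphic. If $\cS$ is sober with vertex space $X$, then $\cS^\circ$ has vertex space $X^\circ$.
\item For arbitrary \'etale inverse semigroupoids $\cS$ and $\cT$, the semigroups $\Bis(\cS)$ and $\Bis(\cT)$ are isomorphic if and only if $\cS^\circ\cong\cT^\circ$.
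\end{enumerate}
\end{theorem}
\begin{proof}
Every $\Bis(\cS)$ is sectional, by Proposition \ref{prop:sober} and Theorem \ref{thm:least}. Conversely, let $S$ be sectional and put $\cG=\PP(S,\sq)$. By Proposition \ref{prop:spatial}, $\kappa\colon S\to\Bis(\cG)$ is a semigroup isomorphism which carries $\sq$ to inclusion. So inclusion is the intrinsic order of $\Bis(\cG)$. As $\cG$ is sober, it is stiff by Proposition \ref{prop:stiff}. This proves (a), and that the functor in (b) is essentially surjective.

For stiff semigroupoids the intrinsic order is inclusion. So the functor in (b) is well defined and fully faithful by Theorem \ref{thm:ordered}. For the same reason a semigroup isomorphism $\Bis(\cS)\to\Bis(\cT)$ is an isomorphism of $\Sigma$-pseudogroups, and Corollary \ref{cor:iso} completes (b).

For (c), take $\cS^\circ=\PP(\Bis(\cS),\sq)$. Uniqueness follows from (b), and the vertex space is given by Proposition \ref{prop:stiff}. Item (d) follows from (b) and (c).
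\end{proof}

\begin{remark}
If $\cS$ is not stiff, then $\cS$ and $\cS^\circ$ are non-isomorphic semigroupoids with isomorphic semigroups of open bisections. So the reconstruction in (b) fails as soon as a single further semigroupoid is added to the stiff ones. In Example \ref{ex:sierpinski}, $\cT$ is the core of $\cS$.
\end{remark}

\section{The ample case}

An \'etale inverse semigroupoid $\cS$ is \emph{ample} if $\cS^{(0)}$ is locally compact, Hausdorff and zero-dimensional. Its compact open bisections then form a basis of the topology and an inverse subsemigroup $\KB(\cS)$ of $\Bis(\cS)$. Elements $a,b\in S$ are \emph{orthogonal} if $a^*b=ab^*=0$. A \emph{$\Sigma$-order} in the sense of \cite[Section 5]{Cordeiro} is a compatible order $\subseteq$ such that:
\begin{enumerate}[label=($\Sigma$\arabic*)]
\item\label{Sig1} $0$ is the $\subseteq$-least element, pairs which are $\subseteq$-bounded or orthogonal have $\subseteq$-joins, and the product distributes over binary $\subseteq$-joins.
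\item\label{Sig2} If $e\subseteq f$ in $E$, then there is $q\in E$ with $e\cup q=f$ and $\inf_\subseteq\{e,q\}=0$.
\item\label{Sig3} If $t\leq a$, then there is $z$ with $t\leq z\subseteq a$ such that $tb=0\iff zb=0$ for all $b\in S$.
\end{enumerate}
As noted there, inclusion is a $\Sigma$-order on $\KB(\cS)$. (Joins are unions, \ref{Sig2} is witnessed by set differences, and \ref{Sig3} by $A|_{\so(T)}$.)

\subsection{Stone inverse semigroups}

\begin{definition}
An inverse semigroup with zero $S$ is a \emph{Stone inverse semigroup} if:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Every orthogonal pair $a,b$ has a join $a\oplus b$ in the canonical order, and $c(a\oplus b)=ca\oplus cb$ for all $c\in S$.
\item\label{S2} For all $e,f\in E$ there is a greatest $q\leq e$ with $qf=0$, and $e=p\oplus q$ for some $p\in E$.
\end{enumerate}
We denote this $q$ by $e\setminus f$. We call $a$ a \emph{summand} of $b$, and write $a\summ b$, if $b=a\oplus c$ for some $c$. A homomorphism is \emph{additive} if it preserves $0$ and orthogonal joins.
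\end{definition}

Axiom \ref{S2} is the identity which defines Stone lattices, imposed on each principal ideal of $E$. Boolean inverse semigroups are Stone inverse semigroups, and so is any inverse semigroup with a new zero adjoined.

Orthogonality is preserved by inversion, by multiplication on either side, and by passing to smaller elements. Taking inverses in \ref{S1} gives distributivity on the right. If $d=(a\oplus b)\oplus c$, then $a$ is orthogonal to $b\oplus c$ by distributivity, so $d=a\oplus(b\oplus c)$. Hence $\summ$ is a compatible order.

\begin{proposition}\label{prop:unique}
If $\subseteq$ is a $\Sigma$-order on $S$, then $S$ is a Stone inverse semigroup, $a\oplus b=a\cup b$ for orthogonal $a$ and $b$, and $\subseteq$ coincides with $\summ$.
\end{proposition}
\begin{proof}
By \ref{Sig1} and Lemma \ref{lem:compatible}(d), \ref{S1} holds with $a\oplus b=a\cup b$. So $a\summ b$ implies $a\subseteq b$. In \ref{Sig2} we have $eq\subseteq e,q$ by Lemma \ref{lem:compatible}(b), so $eq=0$ and $f=e\oplus q$. If $a\subseteq b$, we may therefore write $b^*b=a^*a\oplus q$, and then $b=a\oplus bq$. Thus the two relations agree.

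Given $e,f\in E$, apply \ref{Sig3} to $ef\leq e$ to obtain $p\subseteq e$ such that $efg=0\iff pg=0$ for all $g$. Write $e=p\oplus q$. Then $fq=efq=0$. If $g\leq e$ and $gf=0$, then $pg=0$, so $g=gp\oplus gq\leq q$. This proves \ref{S2}.
\end{proof}

\begin{proposition}\label{prop:stone}
Every Stone inverse semigroup $S$ is isomorphic to $\KB(\cG)$ for an ample inverse semigroupoid $\cG$.
\end{proposition}
\begin{proof}
Let $X$ be the set of ultrafilters (maximal proper filters) of $E$. It is invariant under the maps $x\mapsto a\cdot x$. By Zorn's lemma, $X[a]=\varnothing$ only if $a=0$. By maximality, if $x\in X$ and $e\notin x$, then $eg=0$ for some $g\in x$. This shows that $X$ is Hausdorff. Together with \ref{S1} and \ref{S2}, it also gives
\[X[e\oplus f]=X[e]\sqcup X[f]\qquad\text{and}\qquad X[e\setminus f]=X[e]\setminus X[f].\]
As $(a\oplus b)^*(a\oplus b)=a^*a\oplus b^*b$, the first formula holds for all orthogonal pairs in $S$. If $t\leq e$ and $e=p\oplus(e\setminus t)$, then $X[p]=X[t]$. So \eqref{eq:enough} holds for $\summ$. Let $\cG$ and $\kappa$ be as in Proposition \ref{prop:germs}. Then $\kappa(a\oplus b)=\kappa(a)\cup\kappa(b)$.

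Suppose that $X[e]$ is covered by sets $X[f_i]$, with $e,f_i\in E$, but by no finite number of them. Then all finite products of $e$ and the elements $e\setminus f_i$ are nonzero. So these elements lie in a common ultrafilter, which belongs to $X[e]$ and to no $X[f_i]$, a contradiction. Hence each $X[e]$ is compact, $\cG$ is ample, and $\kappa(S)\subseteq\KB(\cG)$.

To prove that $\kappa$ is injective, we first show by induction on $n$ that $a\leq b$ whenever $a$ has summands $c_1,\ldots,c_n\leq b$ with $X[a]=\bigcup_iX[c_i]$. If $n=0$, then $a=0$. Otherwise write $a=c_n\oplus d$. The elements $c_id^*d$, for $i<n$, are summands of $d$ which lie below $b$, and the sets $X[c_id^*d]$ cover $X[d]$. So $d\leq b$, and hence $a\leq b$. Now if $\kappa(a)=\kappa(b)$, then the compact set $X[a]$ is covered by the sets $X[c]$ with $c\summ a,b$. Therefore $a\leq b$, and $a=b$ by symmetry.

Every compact open bisection is a finite union of sets $\kappa(a)$. For surjectivity it thus suffices to show that $\kappa(a)\cup\kappa(b)\in\kappa(S)$ whenever this union is a bisection. Let $d=b(b^*b\setminus a^*a)$. This is a summand of $b$ with $X[d]=X[b]\setminus X[a]$, so $\kappa(d)=\kappa(b)\setminus\kappa(a)$. Disjoint subsets of a bisection are orthogonal, so $\kappa(a^*d)=\kappa(ad^*)=\varnothing$. Hence $a$ and $d$ are orthogonal, and $\kappa(a\oplus d)=\kappa(a)\cup\kappa(b)$.
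\end{proof}

\subsection{The natural equivalence}

An actor $\rho\colon\cS\rightsquigarrow\cT$ between ample inverse semigroupoids is \emph{proper} if $\rho_*(K)$ is compact for every $K\in\KB(\cS)$. By Example \ref{ex:covering}, proper continuous covering homomorphisms give proper actors.

\begin{lemma}\label{lem:extend}
If $\cS$ and $\cT$ are ample, then every additive homomorphism $\theta\colon\KB(\cS)\to\KB(\cT)$ extends uniquely to a morphism of $\Sigma$-pseudogroups $\Bis(\cS)\to\Bis(\cT)$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:unique}, $\theta$ preserves inclusion and orthogonal unions. It therefore preserves every finite union which is a bisection, since $K\cup L=K\oplus(L\setminus K)$, where $L\setminus K$ is the set difference. The only possible extension is
\[\widetilde\theta(A)=\bigcup\{\theta(K):K\in\KB(\cS),\ K\subseteq A\}.\]
This is a directed union of open bisections, hence an open bisection. Every compact open subset of $AB$ lies in $KL$ for some compact open $K\subseteq A$ and $L\subseteq B$, so $\widetilde\theta$ preserves products. Every compact open subset of a bisection $\bigcup_iA_i$ is a finite union of compact open sets, each contained in some $A_i$, so $\widetilde\theta$ preserves unions.
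\end{proof}

We arrive at the following strengthening of the duality of \cite{Cordeiro}.

\begin{theorem}[Stone duality for ample inverse semigroupoids, without an order]\label{thm:ample}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item An inverse semigroup with zero admits a $\Sigma$-order if and only if it is a Stone inverse semigroup. The $\Sigma$-order is then unique.
\item The functor $\KB$ is an equivalence from ample inverse semigroupoids and proper actors to Stone inverse semigroups and additive homomorphisms.
\item If $\cS$ and $\cT$ are ample, then every semigroup isomorphism $\KB(\cS)\to\KB(\cT)$ is induced by a unique isomorphism of topological semigroupoids $\cS\to\cT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Item (a) follows from Propositions \ref{prop:unique} and \ref{prop:stone}, as does the fact that the functor in (b) is well defined and essentially surjective. By Lemma \ref{lem:extend}, additive homomorphisms correspond bijectively to the morphisms $\Bis(\cS)\to\Bis(\cT)$ which map $\KB(\cS)$ into $\KB(\cT)$. By Theorem \ref{thm:ordered}, these correspond bijectively to proper actors. This proves (b). A semigroup isomorphism and its inverse are additive, so they extend to mutually inverse morphisms of $\Sigma$-pseudogroups, and (c) follows from Corollary \ref{cor:iso}.
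\end{proof}

\end{document}
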